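\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{coral}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Quantization rule for an anisotropic operator]{A uniform quantization rule for an anisotropic integral operator in superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairing model of P.~Krotkov and A.~Chubukov reduces to an integral operator $K_a$, see \eqref{K}. B.~Mityagin proved that its largest even and odd eigenvalues lie at a distance of order $a^{2/5}$ from $1$. We locate all eigenvalues $E_j\ge C_0a$ at once:
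\[
S(E_j)/\sqrt a=\nu_j+O\bigl(\sqrt a\,E_j^{-1/2}(1-E_j)^{-1/4}\bigr)\leqno{(*)}
\]
uniformly in $j$ and $a$. Here $S$ is an explicit integral, and the $\nu_j$ come from the operator $|d/dx|+2x^4$. For small $a$ the rule covers every critical temperature of the model; see Theorem~8 and Proposition~10.

Even and odd eigenvalues alternate in this range, but not forever. The first violation occurs at an index of exact order $a^{-1/2}\log(1/a)$. We also show that $K_a\ge0$ if and only if $a\le1$.
\end{abstract}

\maketitle

0. In a toy model of pairing in electron-doped cuprates, P.~Krotkov and A.~Chubukov \cite{KC1,KC2} replaced the gap equation by the eigenvalue problem for the operator $K_{a,T}$ in $L^2(\R)$ with the kernel
\begin{equation}\label{K}
\frac1\pi\cdot\frac1{T^2+(x-y)^2+a^2(x^2+y^2)^2}.
\end{equation}
Put $K_a=K_{a,1}$. For $a>0$ this operator is compact and self-adjoint, it preserves parity, and $\|K_a\|<1$. Let $E_0\ge E_2\ge\dots$ be its positive eigenvalues on even functions, and $E_1\ge E_3\ge\dots$ those on odd functions. B.~Mityagin \cite[Theorem 8]{M} proved that for small $a$
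\begin{equation}\label{Mit}
3a^{2/5}\ge1-E_1(a)>1-E_0(a)\ge\tfrac1{12}a^{2/5}.
\end{equation}
He also obtained the order $a^{2/5}$ for the shift of the critical temperature.

Let $\lambda_0\le\lambda_2\le\dots$ and $\lambda_1\le\lambda_3\le\dots$ be the even and odd eigenvalues of
\[
A=|d/dx|+2x^4 .
\]
Mityagin and A.~Sobolev \cite{MS} proved, within a wider class of kernels, that $1-E_0\sim\lambda_0a^{2/5}$. They conjectured the analogous formula for each fixed eigenvalue. They also asked whether $K_a$ has negative eigenvalues, and whether $E_{2k}>E_{2k+1}$ for $k\ge1$. Sobolev \cite{S} obtained such formulas for fixed eigenvalues of a convolution multiplied by a weight on both sides. C.~Baker \cite{B} showed that $K_a$ is not positive for large $a$.

An expansion with $j$ fixed, however many terms it has, describes a window of width $O(a^{2/5})$ below $1$. We describe the spectrum on the whole interval $[C_0a,1)$. Put
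\begin{equation}\label{S}
g(x)=\sqrt{1+4x^4},\quad
S(E)=\int_\R\log^+\!\frac1{Eg(x)}\,\frac{dx}{g(x)},\quad
\nu_j=\frac{16}5\Bigl(\frac{\lambda_j}2\Bigr)^{5/4}.
\end{equation}
We prove the rule $(*)$ (Theorem~\ref{main}). One consequence is that
\[
\sup_{j\ge0}\bigl|E_j(a)-S^{-1}(\nu_j\sqrt a)\bigr|\le Ca^{4/5},\qquad 0<a\le1,
\]
where the exponent $4/5$ is optimal. The rule covers at least $ca^{-1/2}\log(1/a)$ eigenvalues, and Theorem~\ref{fail} shows that this order cannot be increased.

The proof turns the integral equation into a first order difference equation for the Cauchy transform of an eigenfunction. We treat it in the spirit of the complex WKB method for difference equations (see \cite{FK} and the references there), but prove what we need.

The letters $c,C$ denote positive absolute constants, and $\asymp$ means a two-sided bound with such constants. For $0<E<1$ put $L=\log(1/E)$, and define $b>0$ by $Eg(b)=1$. Then
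\begin{equation}\label{dS}
\frac{dS}{dL}=\int_{-b}^b\frac{dx}g\asymp(1-E)^{1/4},
\end{equation}
and $S=\frac{16}5(L/2)^{5/4}(1+O(L))$ as $L\to0$.

\medskip
1. We begin with three facts that will let us follow an eigenvalue as $a$ decreases to $0$. By a dilation, $K_a/a$ is unitarily equivalent to the operator $\mathcal K_a$ with the kernel $1/(\pi D_a)$, where
\[
D_a(x,y)=a^2+(x-y)^2+s^2,\qquad s=x^2+y^2 .
\]

\begin{lemma}\label{pos}
$K_a\ge0$ if and only if $a\le1$. On $(0,1]$ every function $E_j(a)/a$ is positive, continuous and strictly decreasing.
\end{lemma}

\begin{proof}
We have $D_1=(1+s)^2-(x+y)^2$, that is,
\[
D_1=(\rho(x)+\rho(y))(\rho(-x)+\rho(-y)),\qquad \rho(x)=\tfrac12+x+x^2>0.
\]
With $G_{tt'}(x)=e^{-t\rho(x)-t'\rho(-x)}$ this gives
\[
D_1^{-k-1}=\frac1{k!^2}\int_0^\infty\!\!\int_0^\infty(tt')^kG_{tt'}(x)G_{tt'}(y)\,dt\,dt'.
\]
The Gaussians $G_{tt'}$ span a dense subspace of $L^2$, so these kernels define positive injective operators. For $0<a\le1$,
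\[
D_a^{-1}=\sum_{k\ge0}(1-a^2)^kD_1^{-k-1}
\]
in the Hilbert--Schmidt norm, because $D_1\ge1$. The claims for $a\le1$ follow by the minimax principle.

Let $a>1$ and suppose that $\mathcal K_a\ge0$. Then $1/D_a(x,y)=(\Phi(x),\Phi(y))$ for a smooth function $\Phi$ with values in a Hilbert space. The identity
\[
\|\Phi^{(k)}(z)\|^2=(\partial_x^k\partial_y^kD_a^{-1})(z,\bar z)
\]
holds for real $z$ and persists under analytic continuation. By Cauchy's estimates, $\Phi$ therefore continues along any path on which the kernel is analytic near $(z,\bar z)$. For $z=u+iv$ put
\[
d(z)=D_a(z,\bar z)=a^2-4v^2+4(u^2-v^2)^2.
\]
This is positive on the imaginary axis, so $1/d=\|\Phi\|^2$ is subharmonic near $i/\sqrt2$. But there $\nabla d=0$ and $\Delta d=8$, a contradiction.
\end{proof}

The next lemma follows the compactness scheme of \cite{W1,MS,S}.

\begin{lemma}\label{lim}
For each $j$, $a^{-2/5}(1-E_j(a))\to\lambda_j$ as $a\to0$.
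\end{lemma}

\begin{proof}
Put $\alpha=a^{2/5}$. After a dilation the quadratic form of $(1-K_a)/\alpha$ is
\[
\mathfrak q_\alpha(f)=\frac12\iint J_\alpha(x,y)|f(x)-f(y)|^2\,dx\,dy+\int V_\alpha|f|^2\,dx,
\]
where, with $\Theta=(x^2+(x+\alpha z)^2)^2$,
\[
J_\alpha=\frac{1/\pi}{\alpha^2+(x-y)^2+\alpha^3s^2},\qquad
V_\alpha(x)=\frac1\pi\int\frac{\Theta\,dz}{(1+z^2)(1+z^2+\alpha\Theta)} .
\]
As $\alpha\to0$, $J_\alpha$ increases to $1/(\pi(x-y)^2)$. For bounded $x$ the region $|z|>1/\alpha$ contributes $O(\alpha^{3/2})$ to $V_\alpha$, and hence $V_\alpha\to2x^4$ locally uniformly. So $\mathfrak q_\alpha$ tends to the form of $A$ on its core $C_0^\infty$. This gives $\limsup\le\lambda_j$.

Now let $\|f_\alpha\|=1$ and $\mathfrak q_\alpha(f_\alpha)\le C$. Since $\Theta\ge x^4$, we have $V_\alpha\ge c\min(x^4,1/\alpha)$. So the mass of $f_\alpha$ outside $[-X,X]$ is $O(X^{-4}+\alpha)$. For fixed $X,t$ and small $\alpha$ we have $J_\alpha\ge ct^{-2}$ when $|x|,|y|\le X$ and $|x-y|\le t$. Hence on $[-X,X]$ the function $f_\alpha$ is within $C\sqrt t$, in $L^2$, of a step function with step $t$.

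Thus a subsequence of $f_\alpha$ converges in $L^2$. By Fatou's lemma the form of $A$ at its limit is at most $\liminf\mathfrak q_\alpha(f_\alpha)$. Apply this to the first $[j/2]+1$ eigenfunctions of the given parity and to their linear combinations. The minimax principle gives $\liminf\ge\lambda_j$.
\end{proof}

In particular, for small $a$ every eigenvalue $E$ satisfies
\begin{equation}\label{gap}
1-E\ge ca^{2/5}.
\end{equation}

To describe the numbers $\nu_j$, draw three rays from the point $-i/2$: the rays $\gamma_\pm$ through $\pm1$, and $\gamma_0$ through $i$. Define a vector in $\mathbb C^2$ by
\[
I[f]=\sqrt{\frac{5\nu}{4\pi}}\,\Bigl(\int_{\gamma_+-\gamma_-},\ -ie^{-\nu/2}\!\int_{\gamma_0-\gamma_+}\Bigr)f(Y)\,e^{-i\nu(5Y-Y^5)/8}\,dY,
\]
and put $I_k(\nu)=I[Y^k]$. For $Y=u+iv$,
\[
\Im(5Y-Y^5)=v(5-5u^4+10u^2v^2-v^4).
\]
On each ray this function has a unique, nondegenerate maximum, at $\pm1$ or $i$ respectively, and it is at most $-c|Y|^5$ far out. So $I[f]=O(1)$ for $\nu\ge c$ if $|f|$ is bounded by a fixed polynomial in $|Y|$. Moreover, Laplace's method gives, for $|\Im\nu|\le1$ and $\Re\nu\to\infty$,
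\begin{equation}\label{I}
I_k=\bigl(e^{-i\phi}+(-1)^ke^{i\phi},\ i^k\bigr)+O(1/\nu),\qquad\phi=\frac\nu2-\frac\pi4 .
\end{equation}
Put $\Delta_n=\det(I_n,I_{n+2})$ for $n=0,1$. Then
\begin{equation}\label{De}
\Delta_0=-4\cos\phi+O(1/\nu),\qquad\Delta_1=-4\sin\phi+O(1/\nu).
\end{equation}

\begin{lemma}\label{model}
We have $\nu_0<\nu_1<\nu_2<\dots$ and $\nu_{j+1}-\nu_j\to\pi$. The positive zeros of $\Delta_n$ are simple and form the set $Z_n=\{\nu_j: j+n\text{ odd}\}$. For $\nu>0$ bounded away from $0$,
\[
\dist(\nu,Z_n)\le C|\Delta_n(\nu)|.
\]
\end{lemma}

S.~Durugo and J.~L\H orinczi \cite{DL} described the spectrum of $A$ by such determinants. The Appendix proves the lemma in the form used here.

\medskip
2. Now we derive the difference equation. Put $h=\sqrt a$. Another dilation turns $K_a$ into the operator $K$ with the kernel $h/(\pi D)$, where
\[
D(x,y)=(x-y)^2+h^2\bigl(1+(x^2+y^2)^2\bigr).
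\]
Let $K\psi=E\psi$, where $E>0$ and $\psi\ne0$ is real. Put $n=1$ if $\psi$ is even, and $n=0$ if it is odd. We write
\[
\jp x=1+|x|,\qquad\beta=1+b\asymp E^{-1/2},\qquad\ep=h\beta,\qquad\eta=\eta(x)=h\jp x .
\]
Until the end of the proof of Proposition~\ref{det} we assume that $\ep\asymp\sqrt{a/E}$ is below a small absolute constant.

A constant $b_0\le10^{-5}$ will be fixed in Section 4. Put $\kappa=10^{-4}$ if $b\le b_0$, and $\kappa=b_0/100$ otherwise. For $1\le t\le11$ let
\[
\D_t=\{u+iv:|u|<4t\beta,\ |v|<t\kappa\jp u\},\qquad
\Sigma_t=\{u+iv:|v|\le thg(u)\},
\]
and let $\D_t^+=\D_t\cap\{v\ge0\}$. In $\D_{11}$ the function $g$ is analytic, $|g|\asymp\jp x^2$, $|\arg g|<1/5$, and $\eta\le C\ep$. Also
\begin{equation}\label{zeros}
1-Eg=\frac{4E(b^4-x^4)}{g+1/E}.
\end{equation}
The zeros of this function in $\D_{11}$ are $\pm b,\pm ib$ if $b\le b_0$, and $\pm b$ otherwise. In both cases $|1-Eg|\ge c$ outside $\D_1$.

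Let $w(m)=g(m)(1+O(\eta^2))$ be the analytic solution of
\[
w^2=1+(2m^2-h^2w^2/2)^2,
\]
and put $m_\pm=m\pm ihw(m)/2$. Then $D(m_-,m_+)=0$. Define $\sigma$ in $\D_{10}$ by $\sigma(m_-)=m_+$, so that
\[
\sigma(x)=x+ihg(x)(1+O(\eta)).
\]
A point of $\D_t$, $t<10-1/4$, reaches $\Sigma_1$ after $O(1/\eta)$ steps of $\sigma$ or $\sigma^{-1}$. On the way it stays in $\D_{t+1/4}$, and $\jp x$ changes by a bounded factor.

Put $r(x)=2ih/D_y(x,\sigma(x))$. Differentiating $D(m_-,m_+)=0$ in the variables $(x+y)/2$ and $y-x$, we find
\begin{equation}\label{r}
r(m_-)=\frac1{\tilde g(m)\,m_-'(m)},\qquad
\tilde g=w\bigl(1+2h^2m^2-\tfrac12h^4w^2\bigr)=g\,(1+O(\eta^2)).
\end{equation}
The functions $w,\tilde g$ are real on $\R$.

In the variables $X=hx$, $Y=hy$ we have $h^2D=(X-Y)^2+h^4+(X^2+Y^2)^2$, a small perturbation of $Y^2+Y^4$. So there is another analytic root $y=\sigma_2(x)=(i+O(\ep))/h$, and $r_2=2ih/D_y(x,\sigma_2(x))=O(h^2)$. For real $x$ the other two roots are the conjugates of $\sigma(x)$ and $\sigma_2(x)$.

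Consider the Cauchy transform
\[
F(x)=\frac1{\pi i}\int_\R\frac{\psi(y)\,dy}{y-x},\qquad\Im x>0 .
\]
Since $\psi=K\psi/E\in H^1$, it is bounded and continuous up to $\R$. There $\Re F=\psi$, and $\Im F$ has the parity of $n$. By residues, for real $x\in\D_{10}$,
\[
rF\circ\sigma+r_2F\circ\sigma_2-EF=(K-E)F=iR,\qquad R=(K-E)\Im F.
\]
The left side is analytic in the upper half of $\D_{10}$, and $R$ is real on $\R$. By reflection, $R$ is analytic in $\D_{10}$, and $R(-x)=(-1)^nR(x)$. Thus
\begin{equation}\label{diff}
rF\circ\sigma-EF=\varrho\quad\text{in }\D_{10}^+,\qquad\varrho=iR-r_2F\circ\sigma_2,
\end{equation}
and $\varrho$ is analytic in all of $\D_{10}$.

\begin{lemma}\label{solve}
Let $1\le t\le9$, and let $\omega(x)$ be a positive multiple of $\jp x^\mu$, where $|\mu|\le13$. Let $f$ be analytic in $\D_{t+1}$, with $|f|\le\omega$ in $\Sigma_5\cap\D_{t+1}$. Then the equation $q\circ\sigma-q=f$ has an analytic solution in $\D_t$ such that
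\[
|q'|\le C\omega/(h\jp x^2)\quad\text{in }\Sigma_3\cap\D_t .
\]
\end{lemma}

\begin{proof}
Write $f(m_-)=f_1(m)+if_2(m)$, where $f_1,f_2$ are analytic and real on $\R$. By linearity it suffices to solve $q(m_+)-q(m_-)=2if_1(m)$. In the thin domain
\[
\Omega=\{u+iv:|u|<(4t+3)\beta,\ |v|<hw(u)/2\}
\]
let $U$ be the harmonic function with boundary values $2vf_1(u)/(hw(u))$. It is odd in $v$.

Suppose $|U|/\omega$ attains its maximum $U_0$ at an interior point $x$, and take the disc of radius $2hg(\Re x)$ about $x$. Less than half of its boundary lies in $\Omega$, and $\omega$ varies in it by a factor $1+O(\ep)$. Comparison of harmonic measures gives $U_0\le C+(1+C\ep)U_0/2$. Hence $|U|\le C\omega$.

Let $q$ be analytic in $\Omega$ with $\Im q=U$. The upper and lower arcs and the data on them are analytic, so $q$ continues across these arcs. For real $m$ we have $q(m_+)-q(m_-)=2iU(m_+)=2if_1(m)$. As $\sigma$ maps the lower arc to the upper one, the equation continues $q$ along the orbits of $\sigma$ to $\D_{t+1/4}$. A bounded number of steps covers the part of this domain in $\Sigma_4$, so $|\Im q|\le C\omega$ there. The interior gradient estimate for harmonic functions gives the bound on $q'$.
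\end{proof}

Put
\[
k(x)=\log\frac1{Eg(x)},\qquad p=\frac kg,\qquad\vartheta(x)=\int_0^xp ,
\]
so that $S(E)=2\vartheta(b)$. In $\D_{10}$ we have $e^{|k|}\le C(\beta/\jp x)^2$ and, by Cauchy's estimates, $|p''|\le C(1+|k|)\jp x^{-4}$. Consequently
\begin{equation}\label{Im}
\Im\vartheta(u+iv)=p(u)v+O\bigl((1+|k(u)|)\,|v|^3\jp u^{-4}\bigr).
\end{equation}
Equation \eqref{diff} has an exact integrating factor. We write $f^*(x)=\overline{f(\bar x)}$.

\begin{lemma}\label{factor}
There is an analytic function $W=g^{-1/2}e^{-i\vartheta/h}(1+O(\ep))$ in $\D_8$ such that
\[
rW=E\sigma'\,W\circ\sigma,\qquad rW^*\circ\sigma=EW^* .
\]
\end{lemma}

\begin{proof}
By \eqref{r} and $\sigma'(m_-)=m_+'/m_-'$, the first identity says that
\begin{equation}\label{ratio}
W(m_+)/W(m_-)=1/(E\tilde g\,m_+').
\end{equation}
Applying $*$ to \eqref{ratio} gives the second identity.

The logarithm of the right side of \eqref{ratio} is $k-ihg'/2+O(\eta^2)$. By Taylor's formula at the midpoint $m$, the increment of $-\frac12\log g-i\vartheta/h$ from $m_-$ to $m_+$ is $k-ihg'/2+O(\eta^2(1+|k|))$. So $W=g^{-1/2}e^{-i\vartheta/h+q}$ satisfies \eqref{ratio} if $q\circ\sigma-q=f$, for a certain analytic $f$ with
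\[
|f|\le C\eta^2(1+|k|)\le Ch^2\beta^{1/2}\jp x^{3/2}\quad\text{in }\D_{10}.
\]
Take $q$ from Lemma~\ref{solve}, with $q(0)=0$. Integration of $q'$ gives $|q|\le Ch\beta^{1/2}\jp x^{1/2}\le C\ep$ in $\Sigma_3\cap\D_9$. Summing $f$ over $O(1/\eta)$ steps extends this bound to $\D_8$.
\end{proof}

Multiply \eqref{diff} by $W$ and integrate. For $x_1,x_2\in\D_2^+$ we get
\begin{equation}\label{cont}
\int_{x_1}^{x_2}W\varrho\,dx=E\int_{x_2}^{\sigma(x_2)}WF\,dx-E\int_{x_1}^{\sigma(x_1)}WF\,dx .
\end{equation}
The path on the left may pass through the lower half of $\D_2$.

\medskip
3. To use \eqref{cont} we must know the shape of $R$. Put
\[
\N=\sup\bigl\{|F(x)|\,(\Im x/\jp x)^{1/2}:\ \Im x>0,\ x\notin\D_3\bigr\}\in(0,\infty).
\]
Let $M=gR/(1-Eg)$, and let $Q$ be the sum of the principal parts of $M$ at its poles.

\begin{prop}\label{apriori}
We have $\N\le2\sup_{x\notin\D_3}|Q(x)|$. In $\D_3$,
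\[
|gR|+|g\varrho|\le C\N,\qquad|\varrho-iR|\le Ch^2\N,\qquad|M-Q|\le C\ep\N ,
\]
and $|F|\le C\eta^{-27}\N$ in $\D_3^+$.
\end{prop}

\begin{proof}
\emph{Step 1: the right side of \eqref{diff}.} By the definition of $\N$ we have $|F\circ\sigma_2|\le C\N$, which bounds $\varrho-iR$. On $\partial\D_9$, equation \eqref{diff} and symmetry give $|gR|\le C\N(\jp x/|\Im x|)^{1/2}$. The factor $1-(x/36\beta)^2$ vanishes at the two real points of $\partial\D_9$. The maximum principle for its product with $gR$ gives $|gR|+|g\varrho|\le C\N$ in $\D_8$.

\emph{Step 2: a rough bound for $F$.} The function $G=F/W^*$ satisfies $G\circ\sigma-G=f$, where $f=\varrho/(EW^*)$. In $\Sigma_5\cap\D_8$ we have $|\Im\vartheta|/h\le6|k|+C$ by \eqref{Im}. Therefore
\[
|W^*|\le C\beta^{-1}(\beta/\jp x)^{13},\qquad|f|\le C\beta\N(\beta/\jp x)^{13}
\]
there. Note that $\beta/\jp x\le1/\eta$. Take $q$ from Lemma~\ref{solve} with $t=7$, and let $\Pi$ be the closure of $\Sigma_3\cap\D_6^+$. Then
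\begin{equation}\label{qq}
|q(x)-q(\pm24\beta)|\le C\beta\N\eta^{-14}\qquad(x\in\Pi,\ \pm\Re x\ge0).
\end{equation}

The function $H=G-q$ is $\sigma$-invariant. A point of $\Pi$ within $O(h\beta^2)$ of a vertical side is at most two steps from a point with $\Im x\asymp h\beta^2$, where $|G|\le C\beta\N\ep^{-1/2}$. So the values of $H$ near the two sides lie in two closed discs of radius $C\beta\N/\ep$, with centres $-q(\pm24\beta)$. Every other value of $H$ on $\Pi$ is, by invariance, also taken at an interior point.

By the open mapping theorem, the boundary of the compact set $H(\Pi)$ lies in the union of the discs. The complement of this union is connected, so $H(\Pi)$ itself lies in the union. Since $H(\Pi)$ is connected and meets both discs, the discs intersect. Hence $|H+q(\pm24\beta)|\le C\beta\N/\ep$ on $\Pi$ for both signs. With \eqref{qq} this gives
\begin{equation}\label{rough}
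|F|\le C\eta^{-27}\N
\end{equation}
on $\Pi$. On the rest of the boundary of $\D_6^+$ the same bound follows from the definition of $\N$. The maximum principle for $(x+i)^{27}F$ extends it to $\D_6^+$.

\emph{Step 3: $F$ away from $[-b,b]$.} For $0\le t\le1$ put
\[
\mathcal G_t=\{x\in\overline{\D_{4+t}}\setminus\D_{2-t}:\ \Im x\ge0\ \text{ or }\ |\Re x|\ge4(2-t)\beta\}.
\]
We have $|r|\le E/2$ when $|\Re x|\ge3\beta$. So the formula $F=(rF\circ\sigma-\varrho)/E$ continues $F$ below the axis to $\mathcal G_1$, and preserves \eqref{rough}. By \eqref{diff}, Cauchy's estimate and $gr=1+O(\eta)$,
\[
(1-Eg(x))F(x)=g(x)\varrho(x)+O(\eta)\sup_{|y-x|\le c\jp x}|F(y)| .
\]
Use this on $\mathcal G_t$ for $t=27/28,26/28,\dots,0$ in turn. Each of the first 27 steps gains a factor $\eta$ in \eqref{rough}. The last step gives
\begin{equation}\label{FM}
F=iM+O(\eta\N)\quad\text{on }\mathcal G_0 .
\end{equation}

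\emph{Step 4: the Cauchy integral.} Write $\psi=\psi_0+\psi_1+\psi_2$, cutting at $|y|=8\beta$ and $|y|=16\beta$. Let $\Im x>0$ and $x\notin\D_3$. In the Cauchy integral of $\psi_0$ write $\psi=(F+F^*)/2$, and move the two terms to the upper and lower halves of $\partial\D_2$. There $|y-x|\ge c\jp y$. By \eqref{FM} and the residue theorem the integral equals $iQ(x)+O(\ep\N)$.

Since $M$ is real on $\R$, \eqref{FM} also gives $\|\psi_1\|\le C\ep\beta^{1/2}\N$.

For real $|x|\ge16\beta$ and $y\in\overline{\D_2}$ we have $\Re D(x,y)\ge cx^2$. The same change of contour gives $|K\psi_0(x)|\le Ch\beta\N/x^2$ for such $x$. By the Schur test, the compression of $K$ to $\{|x|\ge8\beta\}$ has norm at most $1/g(8\beta)\le E/2$. So the eigenvalue equation yields
\[
E\|\psi_2\|\le\tfrac12E(\|\psi_1\|+\|\psi_2\|)+Ch\beta^{-1/2}\N ,
\]
whence $\|\psi_2\|\le C\ep\beta^{1/2}\N$.

For $\Im x>0$ the norm of $1/(y-x)$ in $L^2(|y|\ge8\beta)$ is at most $C(\jp x/(\beta\,\Im x))^{1/2}$. Altogether,
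\begin{equation}\label{FQ}
|F-iQ|\le C\ep\N(\jp x/\Im x)^{1/2}\qquad(\Im x>0,\ x\notin\D_3).
\end{equation}
Hence $\N\le\sup_{x\notin\D_3}|Q|+C\ep\N$, which proves the first claim. Finally, \eqref{FM} and \eqref{FQ} bound the analytic function $M-Q$ on $\partial\D_4$. The argument of Step 1 then bounds it in $\D_3$.
\end{proof}

4. We can now evaluate \eqref{cont}. Put
\[
\nu=\frac{S(E)}h,\qquad\delta=\frac h{E^{1/2}(1-E)^{1/4}},\qquad\ell=\Bigl(\frac{5S(E)}{16}\Bigr)^{1/5}.
\]
By \eqref{gap} we have $\nu\ge c$, that is, $h\le C\ell^5$.

\begin{prop}\label{det}
We have $|\Delta_n(\nu)|\le C\delta$. If $b\le b_0$ and $n=0$, then
\begin{equation}\label{fine}
\Delta_0(\nu)=\frac{8ih}{9\ell}\det(I_0,I_1)+O(h).
\end{equation}
\end{prop}

\begin{proof}
\emph{Case $b>b_0$.} Here $\delta\asymp\ep$. The residues of $M$ at $\pm b$ are $O(\beta^3|R(b)|)$, so Proposition~\ref{apriori} gives $\N\le C\beta^2|R(b)|$. In \eqref{cont} take the path
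\[
x=u+i\kappa'\jp u(|u|-b)/\beta,\qquad|u|\le2b .
\]
The function $k(u)$ has the sign of $b-|u|$, and $|k(u)|\ge c\,|b-|u||/\beta$. So for a small fixed $\kappa'>0$, \eqref{Im} gives
\[
\Im\vartheta(x)/h\le-c\,(|u|-b)^2/(\beta^2\eta).
\]
By Proposition~\ref{apriori}, the right side of \eqref{cont} and the part of the integral with $||u|-b|>b/2$ are $O(e^{-c/\ep}|R(b)|)$.

Near $\pm b$ apply Laplace's method in the variable $x/\beta$, with large parameter $1/\ep$. The phase $\beta(\vartheta(x)-\vartheta(\pm b))$ and the amplitude $\beta g^{-1/2}R/R(b)$ are analytic and uniformly bounded, and $-p'(b)\asymp\beta^{-3}$. Thus the integral is
\[
iR(b)\Bigl(\frac{2\pi h}{g(b)|p'(b)|}\Bigr)^{1/2}\bigl(e^{-i\phi}+(-1)^ne^{i\phi}+O(\ep)\bigr).
\]
The square root is $\asymp\ep^{1/2}$, and $R(b)\neq0$. So the last bracket is $O(\ep)$. Since $1/\nu\le Ch$, \eqref{De} gives $|\Delta_n(\nu)|\le C\ep$.

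\emph{Case $b\le b_0$.} Here $\delta\asymp h/\ell$. The four saddle points merge as $E\to1$, so we first make the phase a polynomial, as in \cite{CFU}. We have $\vartheta(x)=x\,\theta(x^4,L)$, where $\theta$ is analytic and
\[
\theta(0,L)=L,\qquad\theta(X,0)=-\tfrac25X\bigl(1-\tfrac{20}9X+\dots\bigr).
\]
Consider the equation $\lambda\chi-\frac25X\chi^5=\theta(X,L)$ for a number $\lambda$ and a bounded analytic function $\chi(X)$ in a small disc. At $L=0$ it has the solution $\lambda=0$, $\chi_0=1-\frac49X+\dots$. The linearization
\[
(\dot\lambda,\dot\chi)\mapsto\chi_0\dot\lambda-2X\chi_0^4\dot\chi
\]
is an isomorphism from $\mathbb C\times H^\infty$ to $H^\infty$. So the implicit function theorem gives a solution for small $L$, real on $\R$ and analytic in $L$.

In the coordinate $y=x\chi(x^4)$ we have $\vartheta=\lambda y-\frac25y^5$. Comparison of critical values gives $\lambda=2\ell^4$. With $y=\ell Y$ we obtain $\vartheta/h=\nu(5Y-Y^5)/8$.

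Fix $y_0$ so small that this coordinate is defined for $|y|\le3y_0$, with $x\in\D_1$. Then fix $b_0$ much smaller than $y_0$. Cut the rays $\ell\gamma_\pm,\ell\gamma_0$ at $|y|=y_0$. The three ends lie in the upper half of the $x$-plane, and there $|e^{-i\vartheta/h}|\le e^{-c/h}$. So all boundary terms below, including the right side of \eqref{cont}, are $O(e^{-c/h}\N)$.

By parity, $Q=x^n(c_0+c_2x^2)/(x^4-b^4)$. Proposition~\ref{apriori} and \eqref{zeros} give $\N\le C(|c_0|+|c_2|)$ and
\begin{equation}\label{R}
R=-\frac{4E}{g(g+1/E)}\,x^n(c_0+c_2x^2)+O(h\N).
\end{equation}
Therefore
\[
f(y):=Rg^{-1/2}\frac{dx}{dy}=y^n\bigl(A_0(y^4)+y^2A_2(y^4)\bigr),\qquad A_l=c_l\omega_l+O(h\N),
\]
where the $\omega_l$ are analytic and $|\omega_l|\asymp1$. Put $d_l=A_l(\ell^4)$ and $\mu=|d_0|+\ell^2|d_2|$. Then $\N\le C(|d_0|+|d_2|)$, and so
\begin{equation}\label{mu}
|A_0|\le C\mu,\qquad|A_2|+\N\le C\mu/\ell^2 .
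\end{equation}
With $\tilde A_l=(A_l(y^4)-d_l)/(y^4-\ell^4)$ we have
\[
f=y^n(d_0+d_2y^2)+(\lambda-2y^4)B,\qquad B=-\tfrac12y^n(\tilde A_0+y^2\tilde A_2).
\]
Since $\lambda-2y^4=d\vartheta/dy$, integration by parts replaces the last term by $-ihB'$. By Lemma~\ref{factor} and Proposition~\ref{apriori}, $W\varrho\,dx$ may thus be replaced by
\begin{equation}\label{ampl}
i\bigl[y^n(d_0+d_2y^2)-ihB'+O(h|f|+h^2\N)\bigr]e^{-i\vartheta/h}\,dy .
\end{equation}
By \eqref{mu} and Cauchy's estimates, for $|y|\le y_0$,
\[
|f|+\ell|B'|\le C\ell^n\mu\jp Y^3,\qquad h^2\N\le Ch\ell^n\mu .
\]
Apply \eqref{cont} to the two contours in the definition of $I$. The polynomial term may be integrated over the full rays, at an exponentially small cost. We get
\[
d_0I_n+\ell^2d_2I_{n+2}=O(\mu h/\ell).
\]
The vectors $I_k$ are bounded and $\mu>0$. Hence $|\Delta_n(\nu)|\le Ch/\ell$.

Let $n=0$. At $E=1$ we have $x=y+\frac49y^5+\dots$, and \eqref{R} gives
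\[
\omega_2(y^4)y^2\,dy=-2x^2(1-4x^4+\dots)\,dx=-2y^2\bigl(1-\tfrac89y^4+\dots\bigr)\,dy .
\]
For general $E$ the function $\omega_2$ changes by $O(L)=O(\ell^4)$. So $\tilde A_2=-\frac89d_2+O(\ell^2\mu\jp Y^4)$, and $B'=\frac89d_2y+O(\mu\jp Y^5)$. Now \eqref{ampl} gives
\[
d_0I_0+\ell^2d_2\Bigl(I_2-\frac{8ih}{9\ell}I_1\Bigr)=O(\mu h),
\]
which implies \eqref{fine}.
\end{proof}

It remains to find which point of $Z_n$ belongs to which eigenvalue. This gives our main result.

\begin{teo}\label{main}
There are absolute constants $C_0,C$ with the following property. Let $a>0$, $j\ge0$ and $E=E_j(a)\ge C_0a$. Then
\begin{equation}\label{rule}
\Bigl|\frac{S(E)}{\sqrt a}-\nu_j\Bigr|\le\frac{C\sqrt a}{E^{1/2}(1-E)^{1/4}} .
\end{equation}
Moreover, $E_i(a)>E$ for all $i<j$, and $E_i(a)<E$ for all $i>j$. If $j$ is odd and $E\ge1/2$, then
\begin{equation}\label{sharp}
\frac{S(E)}{\sqrt a}-\nu_j=-\sqrt a\Bigl(\frac2{1-E}\Bigr)^{1/4}\Bigl(\frac89+O\bigl(j^{-1}+(1-E)^{1/4}\bigr)\Bigr).
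\end{equation}
\end{teo}

So the eigenvalues above $C_0a$ are simple and alternate in parity. By \eqref{sharp}, the order of the error in \eqref{rule} is attained for all odd $j$ with $C\le j\le c/\sqrt a$.

\begin{proof}
Let $0<a'\le a$, and compute $\nu,\ep,\delta$ for the eigenvalue $E_j(a')$ of $K_{a'}$. By Lemma~\ref{pos}, $E_j(a')\ge C_0a'$. With \eqref{gap} and $a'<1/C_0$ this gives $\ep+\delta\le CC_0^{-2/5}$. Take $C_0$ large. Then Proposition~\ref{det} and Lemma~\ref{model} give $\dist(\nu,Z_n)\le C\delta$, and $C\delta$ is less than a third of the least gap between the numbers $0,\nu_0,\nu_1,\dots$.

The number $\nu$ is continuous in $a'$, and tends to $\nu_j$ as $a'\to0$ by Lemma~\ref{lim}. So the nearest point of $Z_n$ is always $\nu_j$. This proves \eqref{rule}.

If $E_i(a')=E_j(a')$ with $i\ne j$, then \eqref{rule} would give $|\nu_i-\nu_j|\le2C\delta$, which is false. So $E_i-E_j$ keeps its sign on $(0,a]$. By Lemmas~\ref{lim} and~\ref{model} this is the sign of $j-i$.

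For \eqref{sharp} we may assume $b\le b_0$, since otherwise it follows from \eqref{rule}. At $\nu_j$ we have $\cos\phi=O(1/j)$. By \eqref{I}, \eqref{De} and Cauchy's estimates, at this point
\[
\det(I_0,I_1)=2i\sin\phi+O(1/j)=i\Delta_0'(\nu_j)+O(1/j).
\]
Also $|\Delta_0'(\nu_j)|\ge c$, and $(\nu-\nu_j)^2=O(h^2/\ell^2)=O(h)$. Expanding \eqref{fine} at $\nu_j$, we obtain
\[
\nu-\nu_j=-\frac h\ell\Bigl(\frac89+O(1/j)\Bigr)+O(h).
\]
Finally, $\ell=((1-E)/2)^{1/4}(1+O(1-E))$.
\end{proof}

\begin{coral}
Let $\mathcal E_j(a)=S^{-1}(\nu_j\sqrt a)$. For all $0<a\le1$ and all $j\ge0$,
\[
|E_j(a)-\mathcal E_j(a)|\le Ca^{4/5}.
\]
The exponent $4/5$ cannot be increased.
\end{coral}

\begin{proof}
Let $E_j\ge C_0a$. Then $S(E_j)\asymp S(\mathcal E_j)$, so \eqref{dS} and \eqref{rule} give
\[
|\log(E_j/\mathcal E_j)|\le Ca\,(E_j(1-E_j))^{-1/2}.
\]
The right side is bounded. By \eqref{gap},
\[
|E_j-\mathcal E_j|\le Ca\sqrt{E_j/(1-E_j)}\le Ca^{4/5}.
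\]
If $E_j(a)<C_0a$, choose $a'<a$ with $E_j(a')=C_0a'$. Then $\mathcal E_j(a)\le\mathcal E_j(a')\le Ca^{4/5}$ by the first case, and the bound follows again.

For a fixed large odd $j$ and $a\to0$, \eqref{sharp} and \eqref{dS} show that $E_j-\mathcal E_j$ has the exact order $a(1-E_j)^{-1/2}$, that is, $a^{4/5}$.
\end{proof}

5. For the critical temperatures the restriction on $j$ disappears. By a dilation, $K_{a,T}$ is unitarily equivalent to $T^{-1}K_{aT}$ (cf.\ \cite[Lemma 9]{M}). So its $j$th eigenvalue equals $1$ exactly when
\[
E_j(aT)/(aT)=1/a .
\]
This forces $T<1$. For $a\le1$, Lemmas~\ref{pos} and~\ref{lim} show that there is exactly one solution $T=T_j(a)$.

\begin{prop}\label{temp}
Let $0<a\le1/C_0$. Then $T_0>T_1>T_2>\dots$, and for every $j\ge0$
\[
\Bigl|\frac{S(T_j)}{\sqrt{aT_j}}-\nu_j\Bigr|\le\frac{C\sqrt a}{(1-T_j)^{1/4}}\le Ca^{2/5}.
\]
\end{prop}

\begin{proof}
The operator $K_{aT_j}$ has the eigenvalue $E_j=T_j\ge C_0aT_j$. So Theorem~\ref{main} and \eqref{gap} give the estimates. The theorem also gives $E_{j+1}(aT_j)<T_j$, whence $T_{j+1}<T_j$ by Lemma~\ref{pos}.
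\end{proof}

In particular, the shift studied in \cite{M} is $1-T_1=\lambda_1a^{2/5}+O(a^{4/5})$.

\medskip
6. One would like Theorem~\ref{main} to extend to the entire spectrum, with a small error. It does not, because the odd part of the kernel decays faster at infinity than the even part. We use the following count, of a type that goes back to H.~Widom \cite{W2,W3}. It is proved in the Appendix.

\begin{lemma}\label{count}
Fix $\gamma,\omega>0$. The operator $B_{\gamma,\omega}$ in $L^2(0,\infty)$ with the kernel $e^{-\gamma(t+t')/2}\sech^2\omega(t-t')$ has
\[
\frac{\omega\Lambda^2}{\pi^2\gamma}+O(\Lambda^{3/2})
\]
eigenvalues above $e^{-\Lambda}$, as $\Lambda\to\infty$.
\end{lemma}

\begin{teo}\label{fail}
For every $0<a\le1/2$ there is an index $j$ with $E_j(a)<E_{j+1}(a)$. The least such index $J(a)$ satisfies, for small $a$,
\[
J(a)\asymp a^{-1/2}\log(1/a).
\]
\end{teo}

\begin{proof}
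\emph{Lower bound.} Suppose $E_j(a)<C_0a$, and choose $a'<a$ with $E_j(a')=C_0a'$. By \eqref{rule} and \eqref{dS}, for small $a$,
\[
\nu_j+C\ge S(C_0a')/\sqrt{a'}\ge ca^{-1/2}\log(1/a).
\]
As $\nu_j\asymp j+1$, Theorem~\ref{main} covers all $j\le ca^{-1/2}\log(1/a)$.

\emph{Upper bound.} Realize the even and odd parts $\mathcal K^\pm$ of $\mathcal K_a$ in $L^2(0,\infty)$. Their kernels are
\[
\pi^{-1}\bigl(D_a(x,y)^{-1}\pm D_a(x,-y)^{-1}\bigr).
\]
Let $N^\pm(t)$ count their eigenvalues above $t$. Put $\Lambda=C_1\log(1/a)$, where $C_1$ is large and chosen last. Cut the half-line at a large fixed point $X$. We first count the eigenvalues of the outer blocks, on $(X,\infty)$.

The even kernel is $\frac2\pi\sum_{k\ge0}(2xy)^{2k}P^{-2k-1}$, where $P=a^2+s+s^2$. For $a\le1/2$ we have $P=(s+p_1)(s+p_2)$ with $0<p_1,p_2<1$. So $1/P$ is the Laplace transform of a function that is at least $te^{-t}$. Hence all terms are positive definite, and $\mathcal K^+$ dominates the operator with the kernel $\frac2\pi(1+s)^{-2}$.

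The substitution $x^2+\frac12=(X^2+\frac12)e^{2t}$ turns the outer block of the latter into $B_{3,1}$, multiplied on both sides by a function $\asymp1$. So the even outer block has at least $\Lambda^2/(3\pi^2)-C\Lambda^{3/2}$ eigenvalues above $3e^{-\Lambda}$.

The odd kernel is $4xy/(\pi D_a(x,y)D_a(x,-y))$. For large $X$ it is analytic when both variables lie in the sector $|\arg(z-X+1)|<2\pi/9$, and it is $O(|z|^{-6})$ at $(z,\bar z)$. As in the proof of Lemma~\ref{pos}, it equals $(\Phi(x),\Phi(y))$, where $\Phi$ is analytic in the sector and $\|\Phi(z)\|\le C|z|^{-3}$. So the map
\[
v\mapsto e^{11t/4}(\Phi(X-1+e^t),v)
\]
is bounded into the Bergman space of the strip $|\Im t|<2\pi/9$. On the real line the reproducing kernel of this space is $c\sech^2\frac98(t-t')$. Thus, in the variable $t$, the odd outer block is at most $CB_{9/2,\,9/8}$. It has at most $\Lambda^2/(4\pi^2)+C\Lambda^{3/2}$ eigenvalues above $e^{-\Lambda}/2$.

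The remaining blocks are compared by rank. For real $x,y$ we have
\[
|D_a(z,y)|\ge\tfrac12D_a(x,y)\ge ca^2(1+y^2)\quad\text{if}\quad|z-x|\le c\min\bigl(\sqrt{D_a(x,y)},\jp x\bigr).
\]
Split the range of $x$ into intervals of such lengths, and on each replace the kernel by its Taylor polynomial in $x$ of degree $C\Lambda$. Up to errors of norm $O(e^{-2\Lambda})$ we get three statements.
\begin{enumerate}
\item[(i)] The operators $\mathcal K^\pm$ have rank $O((a^{-1/2}+\Lambda)\Lambda)$. Here we drop the part $x>e^\Lambda$ and use $2\sqrt{D_a}\ge a+x^2$.
\item[(ii)] Their blocks with $x<X<y$ have rank $O(\Lambda)$, since there $D_a\ge1$.
\item[(iii)] Their blocks on $(0,X)$ differ by rank $O(\Lambda\log(1/a))$, since $2\sqrt{D_a(x,-y)}\ge a+x$.
\end{enumerate}
By (ii), (iii) and the outer counts, for $e^{-\Lambda}\le t\le2e^{-\Lambda}$,
\[
N^+(t-Ce^{-2\Lambda})-N^-(t+Ce^{-2\Lambda})\ge\frac{\Lambda^2}{12\pi^2}-C\Lambda^{3/2}-C\Lambda\log\frac1a\ge2
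\]
if $C_1$ is large.

Suppose that $N^+\le N^-+1$ on $[e^{-\Lambda}/2,\infty)$. Then each of the intervals $[t-Ce^{-2\Lambda},t+Ce^{-2\Lambda}]$ contains an odd eigenvalue. This gives $ce^\Lambda$ eigenvalues above $e^{-\Lambda}/2$, contrary to (i).

Hence $N^+(t)\ge N^-(t)+2$ for some $t\ge e^{-\Lambda}/2$. With $k=N^-(t)$ we get $E_{2k+2}>at\ge E_{2k+1}$. By (i), $J(a)\le2k+1\le Ca^{-1/2}\log(1/a)$.
\end{proof}

7. Comments and questions.

7.1. For the kernel \eqref{K}, Lemma~\ref{pos} answers the question in \cite{MS} about negative eigenvalues. Theorem~\ref{main} gives their inequality $E_{2k}>E_{2k+1}$ whenever $E_{2k}\ge C_0a$. The inequality shown to fail in Theorem~\ref{fail} is the other one, $E_{2k+1}>E_{2k+2}$. We do not know whether $E_{2k}>E_{2k+1}$ holds for all $k$.

7.2. The order of $J(a)$ is exact, but the level at which alternation stops has only been placed between $C_0a$ and a higher power of $a$. Is this level of order $a$?

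\begin{center}
Appendix\\ Two model operators.
\end{center}

\begin{proof}[Proof of Lemma~\ref{model}]
After the Fourier transform, the even and odd parts of $A$ have the form $\int_0^\infty(2|u''|^2+\xi|u|^2)\,d\xi$, with the constraint $u'(0)=0$ or $u(0)=0$ respectively. Their eigenfunctions solve
\begin{equation}\label{ode}
2u''''+(\xi-\lambda)u=0,
\end{equation}
with $u'(0)=u'''(0)=0$ or $u(0)=u''(0)=0$.

The integrals of $\exp i((\xi-\lambda)y+\frac25y^5)$ over $\gamma_+-\gamma_-$ and $\gamma_0-\gamma_+$ are solutions $u_1,u_2$ of \eqref{ode}. Moving the contours into $\Im y\ge1$ shows that they decay exponentially, with all derivatives, as $\xi\to+\infty$. Substitute $y=(\lambda/2)^{1/4}Y$ and put $\nu=\frac{16}5(\lambda/2)^{5/4}$. Then the determinants of the even and odd boundary conditions are nonzero multiples of $\Delta_1(\nu)$ and $\Delta_0(\nu)$. In particular, $u_1,u_2$ are independent by \eqref{De}.

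They span all solutions with finite form. Otherwise, by translation in $\xi$, there would be three independent such solutions for every real $\lambda$, and every real $\lambda$ would be an eigenvalue. So the positive zeros of $\Delta_n$ form the set $Z_n$. By self-adjointness there are no nonreal zeros with $|\Im\nu|\le1$ and $\Re\nu$ large.

Let $f\ne0$ be a real combination of the first $k+1$ odd eigenfunctions of $A$. Replacing $f$ by $f\operatorname{sgn}x$ keeps the norm and lowers the form of $A$ by
\[
\frac4\pi\int_0^\infty\!\!\int_0^\infty\frac{f(x)f(y)}{(x+y)^2}\,dx\,dy
=\frac4\pi\int_0^\infty t\Bigl(\int_0^\infty e^{-tx}f(x)\,dx\Bigr)^2dt>0 .
\]
These integrals converge because $f\in H^1$ and $f(0)=0$. Hence $\lambda_{2k}<\lambda_{2k+1}$.

On the half-line $\xi>0$, the span of the first $k+2$ even eigenfunctions contains a real $u\ne0$ that vanishes at $0$ and is orthogonal to the first $k$ odd eigenfunctions. So $\lambda_{2k+1}\le\lambda_{2k+2}$. Equality would make $u$ an odd eigenfunction with $u(0)=u'(0)=u''(0)=0$. But multiplying \eqref{ode} by $2u'$ and integrating, we get
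\[
\int_0^\infty u^2\,d\xi=(2u''^2-4u'u'''+\lambda u^2)(0),
\]
which would force $u=0$. So the $\lambda_j$ increase strictly.

At an eigenvalue choose the basis $u_1,u_2$ so that $u_1$ is the eigenfunction. The eigenvalue is simple, so $u_2$ violates the boundary conditions. If the determinant had a double zero, then $v=\partial_\lambda u_1-tu_2$ would satisfy them for some number $t$. This gives $(A-\lambda)v=u_1$, which is impossible for a self-adjoint operator. So the zeros are simple.

By \eqref{De} and Rouch\'e's theorem, the large zeros of $\Delta_0$ and $\Delta_1$ correspond one to one, within $O(1/\nu)$, to those of $\cos\phi$ and $\sin\phi$. Hence $\nu_{j+1}-\nu_j\to\pi$. For large $\nu$ the distance estimate follows from \eqref{De} and its derivative. On compact intervals it follows from the simplicity of the zeros.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
Cover $[0,4\Lambda/\gamma]$ by $O(\sqrt\Lambda)$ consecutive intervals of length $d=\sqrt\Lambda$. Dropping the rest of the half-line changes the operator by $O(e^{-2\Lambda})$ in norm.

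For $\tau\ge0$ and $z=e^{-2\omega\tau}$ we have $f(\tau):=\sech^2\omega\tau=4z/(1+z)^2$. So $f(\tau)$ and $\tilde f(\tau)=\sum_{l\ge0}f(\tau+ld)$ are bounded analytic functions of $z$ in the disc $|z-\frac12|<1$. On $[0,1]$ they are within $e^{-3\Lambda}$ of polynomials in $z$ of degree $O(\Lambda)$.

Hence, up to such errors, the block that joins an interval to everything on its right has rank $O(\Lambda)$. So does the kernel $\tilde f(d+t-t')+\tilde f(d-t+t')$, whose addition makes the convolution on one interval $d$-periodic. Thus, up to rank $O(\Lambda^{3/2})$ and norm $O(e^{-2\Lambda})$, the operator is a direct sum of weighted periodic convolutions.

The periodic convolution has the eigenvalues $\hat f(2\pi l/d)$, $l\in\mathbb Z$, where
\[
\hat f(\xi)=\frac{\pi\xi}{\omega^2\sinh(\pi\xi/2\omega)} .
\]
On the interval starting at $t$, the weight multiplies each eigenvalue by $e^{-\gamma t+O(d)}$. So this interval contributes $2\omega d\,\pi^{-2}(\Lambda-\gamma t)_++O(\Lambda)$ eigenvalues above any level $\asymp e^{-\Lambda}$. Summation over the intervals proves the lemma.
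\end{proof}

\end{document}
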